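# Perfect simulation of chains with long memory up to the uniqueness exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comets, Fernández and Ferrari construct a chain of infinite order as a finitary function of i.i.d. variables when its variations $r_k$ decay roughly like $1/k$ or faster. For positive kernels on a finite alphabet, we obtain a finitary coding under the much weaker condition $\liminf_n(\log n)^{-1}\sum_{k<n}r_k^2=0$. This covers square-summable variations and $r_k=o(k^{-1/2})$, and the exponent $1/2$ is optimal. Our coding reads the i.i.d. variables on both sides of the observation window. We also prove that no coupling from the past driven by a one-step update rule can handle all kernels with $r_k=O(k^{-\alpha})$, for any $\alpha<1$.

## 1. Introduction and results

Let $A$ be a finite alphabet. A *past* is an element $x=(\dots,x_{-2},x_{-1})$ of $A^{-\mathbb N}$. A probability kernel $g(a\mid x)$ from pasts to $A$ is *regular* if it is continuous and strictly positive. Put

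$$r_k=\sup\Big\{\log\frac{g(a\mid x)}{g(a\mid x')}:\ a\in A,\ x,x'\text{ share their last }k\text{ symbols}\Big\},\qquad \kappa(n)=\sum_{k=0}^{n-1}r_k^2 .$$

A law on $A^{\mathbb Z}$ is *compatible* with $g$ if, at every time, the conditional law of the next symbol given the past is $g$. By compactness, a regular kernel has a stationary compatible law.

A process $X$ is a *finitary coding* of an i.i.d. sequence $U$ if $X=\Phi(U)$ for a measurable shift-equivariant map $\Phi$, and $X_0$ is determined by $U_{-N},\dots,U_N$ for an almost surely finite stopping time $N$ of the filtration $\sigma(U_{-n},\dots,U_n)$. Such a coding is a perfect simulation scheme. Every finite window is produced exactly from finitely many $U_i$, consistently across windows.

### Previous results

Let $a_k=\inf_{w\in A^k}\sum_a\inf_z g(a\mid zw)$, where $zw$ is the past $z$ followed by the word $w$. The main theorem of Comets, Fernández and Ferrari [4] gives a finitary coding when

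$$\sum_{m}\prod_{k\le m}a_k=\infty. \tag{CFF}$$

For regular kernels this fails if $r_k\asymp k^{-\alpha}$ with $\alpha<1$.

Later algorithms relax continuity or non-nullness, or exploit additional structure in the kernel. See De Santis and Piccioni [6], Gallo and Garcia [7], Garivier [9], and De Santis, Laxa and Löcherbach [5]. For *attractive* regular kernels, Gallo and Takahashi [8] proved that a finitary coding exists exactly when the stationary law is unique. To my knowledge, there is no $\alpha<1$ for which a finitary coding was known for all regular kernels with $r_k=O(k^{-\alpha})$.

Much more is known about uniqueness of the stationary law.

- Johansson and Öberg [10] proved uniqueness when $\sum r_k^2<\infty$.
- Johansson, Öberg and Pollicott [11] proved uniqueness and the Bernoulli property in that case and when $r_k=o(k^{-1/2})$.
- Berger, Conache, Johansson and Öberg [1] proved uniqueness when $\limsup\sqrt k\,r_k<2$.
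- Berger, Hoffman and Sidoravicius [2] showed that, for every $p>2$, uniqueness can fail with $(r_k)\in\ell^p$.

These results do not provide finitary codings. In general, even the weak Bernoulli property does not imply that one exists [12].

### New results

**Theorem 1.** *Let $g$ be a regular kernel such that*

$$\liminf_{n\to\infty}\frac{\kappa(n)}{\log n}=0. \tag{$*$}$$

*Then exactly one law on $A^{\mathbb Z}$ is compatible with $g$, and it is the law of a finitary coding of i.i.d. uniform variables.*

Condition $(*)$ clearly holds if $\sum r_k^2<\infty$ or if $r_k=o(k^{-1/2})$.

It also follows from (CFF). Indeed, with $\delta=\min g$ we have $\delta r_k\le 1-a_k$. So (CFF) forces $\sum_{k<n}r_k\le(2/\delta)\log n$ for infinitely many $n$, and $(*)$ follows because $r_k\to0$.

For the binary autoregressions of [4], with coefficients $\theta_k$ of arbitrary signs, $r_k\le C\sum_{m>k}|\theta_m|$. Theorem 1 therefore applies when $\theta_k=o(k^{-3/2})$. The corresponding condition in [4] is that $\limsup k^2|\theta_k|$ be small.

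**Corollary 2.**

1. *Under $(*)$, the chain is a finitary coding of a finite-valued i.i.d. process whose entropy is arbitrarily close to its own.*
2. *If $\alpha>1/2$, every regular kernel with $r_k=O(k^{-\alpha})$ has a compatible finitary coding. For every $\alpha\in(0,1/2)$, some such kernel has none.*

*Proof.* Meyerovitch and Spinka [15, Theorem 1.1] prove the conclusion of part 1 for every finite-valued finitary coding of an i.i.d. process.

For the negative statement in part 2, take the kernel of [2] with $p=1/\alpha$. Since $r_k$ is monotone, $r_k=O(k^{-\alpha})$. By [8, Theorems 3 and 4], a regular kernel with a compatible finitary coding has only one stationary compatible law. This kernel has several. ∎

The coding of [4] has the additional properties

$$X_n=\phi(U_n,U_{n-1},\dots),\qquad \mathbb P(X_n=a\mid U_i,\ i<n)=g(a\mid X_{<n}). \tag{1}$$

So does any coupling from the past built on an update rule $X_n=F(U_n,X_{<n})$. The next theorem shows that (1) must be given up in order to pass the exponent $1$.

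**Theorem 3.** *For every $\alpha\in(0,1)$ there is a regular kernel on $\{0,1\}$ with $r_k=O(k^{-\alpha})$ for which no i.i.d. sequence $U$ and measurable $\phi$, finitary or not, satisfy (1).*

**Scope.** Unlike [4], we assume a finite alphabet and a positive kernel, our coding is two-sided, and we give no tail bound for $N$. We leave open whether $(*)$ permits a one-sided finitary coding without the second property in (1). We also leave open the borderline case $r_k\asymp k^{-1/2}$.

**Method.** We couple the chains started from *all* pasts so that they agree on most of a long interval (Sections 3–5). Conditioning on the agreed symbols leaves a chain that again satisfies $(*)$ (Section 6), so the procedure can be repeated (Section 7).

Several ingredients are borrowed. Block couplings controlled by $\sum r_k^2$ come from [11, 1]. Rejection sampling with shared proposals is the correlated sampling of [14]. Chaining of log-likelihood ratios appears in [3]. Markers, and the gradual filling of a partial process, are standard in finitary coding [13, 15]. The main new step is Lemma 5.

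## 2. Arrays and samplers

We need time-inhomogeneous chains. Let $\delta>0$, and let $r=(r_k)_{k\ge0}$ now be any non-increasing sequence in $[0,\infty)$ satisfying $(*)$. In particular $r_k\to0$.

An *array of class $(\delta,r)$* is a sequence of kernels $(p_i)_{i\in\mathbb Z}$ with two properties:

- Each site $i$ is either *frozen*, meaning that $p_i(\cdot\mid x)$ is a point mass independent of $x$, or *free*, meaning that $p_i(a\mid x)\ge\delta$ for all $a,x$.
- We have $p_i(a\mid x)\le e^{r_k}p_i(a\mid x')$ whenever $x,x'$ share their last $k$ symbols.

Sections 2–6 concern a fixed class. For a finite interval $I$ and a past $z$, let

$$P^I_z(x)=\prod_{i\in I}p_i(x_i\mid zx_{<i}),\qquad x\in A^I.$$

Fix a constant reference past $o$. The *truncation of $z$ at depth $m$* keeps the last $m$ symbols of $z$ and replaces the others by those of $o$.

A *sampler* on $I$ is a family of random words $\Psi(z)$, indexed by pasts and defined on one probability space, with $\Psi(z)\sim P_z^I$. For $B\subset A^I$, let $\operatorname{dis}(B)$ be the number of sites at which the words of $B$ do not all agree.

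For $H\in[0,\infty]$, we write $\mathcal S(n,H,\varepsilon)$ for the following statement:

> For every array of the class and every interval of length $n$, there is a sampler $\Psi$ such that $\mathbb E\operatorname{dis}(\Psi(Z))\le\varepsilon n$ for every finite set $Z$ of pasts with $|Z|\le e^H$.

The sampler may not depend on $Z$. Our first goal is to prove, for every $\varepsilon>0$, that $\mathcal S(R,\infty,\varepsilon)$ holds for some $R$.

## 3. Coupling two pasts

Let $\mathsf d(P,Q)$ be the least expected number of differing sites under a coupling of $P$ and $Q$. By Kantorovich duality, it is the supremum of $\int F\,d(P-Q)$ over functions $F$ that are 1-Lipschitz for the Hamming distance.

**Lemma 4.** *If $|I|=n=2^J$, then for all pasts $z,z'$,*

$$\mathsf d(P^I_z,P^I_{z'})\le\sqrt n\,\exp\Big(5\sqrt{(J+1)\kappa(2n)}+\tfrac52\kappa(2n)\Big).$$

*Proof.* Taking suprema over intervals of length $2^j$ and over pasts, define

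$$w_j=\sup\mathsf d(P_z^I,P_{z'}^I),\qquad v_j^2=\sup\{\operatorname{Var}_{P_z^I}F:\ F\text{ is 1-Lipschitz}\}.$$

We bound each sequence in terms of the other.

*Variance.* Write a word of length $2^{j+1}$ as two halves $(x,y)$, and let $F$ be 1-Lipschitz. Its conditional variance given $x$ is at most $v_j^2$. Its conditional mean given $x$ differs by at most $w_j$ from $\int F(x,y)P_o(dy)$, which is 1-Lipschitz in $x$. Hence $v_{j+1}^2\le v_j^2+(v_j+w_j)^2$, and

$$v_{j+1}\le\sqrt2\,v_j+w_j. \tag{2}$$

*One block.* Put $t_j=\sum_{k=2^j-1}^{2^{j+1}-2}r_k^2$ and $\chi_j=(e^{t_j}-1)^{1/2}$. Let $P,Q$ be the laws on an interval of length $2^j$ started from two pasts that share their last $2^j-1$ symbols.

A mean-one variable with values in $[e^{-s},e^s]$ has second moment at most $2\cosh s-1\le e^{s^2}$. Applying this at each site gives $\sum_x(Q(x)-P(x))^2/P(x)\le\chi_j^2$. By Cauchy–Schwarz and duality,

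$$\mathsf d(P,Q)\le\chi_jv_j.$$

Let $\theta=\sum_x\min(P(x),Q(x))$ and $B=\{Q>P\}$. Then $P(B)\le\theta$, so $1-\theta=Q(B)-P(B)\le\chi_j\sqrt\theta$. It follows that

$$\theta\ge\theta_j:=(1+\chi_j)^{-2}.$$

Put the mass $\min(P,Q)$ on the diagonal and couple the remainders optimally. By duality, this coupling has cost $\mathsf d(P,Q)$. It gives equal words with probability $\theta$.

*Many blocks.* Fix $J$. Let $d_j$ be the supremum of $\mathsf d(P_z^I,P^I_{z'})$ over $|I|\le2^J$ and over pasts sharing their last $2^j-1$ symbols. Use the coupling above on the first $2^j$ sites, extending $I$ if necessary, and then continue optimally. Since $d_{j+1}\le d_0$, this gives

$$d_j\le\chi_jv_j+\theta_jd_{j+1}+(1-\theta_j)d_0,\qquad d_J\le\chi_Jv_J.$$

Define $c_0=0$ and $c_{j+1}=(1+\chi_j)^2(c_j+\chi_jv_j)$. By induction, $d_0-d_j\le c_j$. Thus $w_J\le d_0\le c_{J+1}$, and this holds for every $J$.

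Now set $V_j=v_j+3c_j$, so that $V_0\le1/2$. By (2) and the inequality $4\le3\sqrt2$,

$$V_{j+1}\le\sqrt2v_j+4c_{j+1}\le(1+\chi_j)^2\big[(\sqrt2+4\chi_j)v_j+4c_j\big]\le\sqrt2(1+\chi_j)^5V_j .$$

Therefore $w_J\le\sqrt n\prod_{j\le J}(1+\chi_j)^5$. Finally, $1+\chi_j\le e^{\sqrt{t_j}+t_j/2}$ and $\sum_{j\le J}t_j\le\kappa(2n)$. Cauchy–Schwarz completes the proof. ∎

## 4. From few pasts to many

**Lemma 5.** *Let $q\ge2$ be an integer and $\rho=1/q$. There is a constant $C_0=C_0(q,r_0)$ with the following property. Let $\ell,K,J$ be positive integers with $q\mid K$, and put*

$$T=K\ell,\qquad R=qJ2^JT,\qquad\bar\kappa=1+\kappa(T),\qquad\Sigma=\sum_{j=0}^J2^jT\,r_{2^jT}^2 .$$

*Suppose that $\mathcal S(\ell,H,\varepsilon)$ holds for a finite $H$ with*

$$H\ge C_0(\bar\kappa+J\Sigma+J+\log K). \tag{3}$$

*(a) If $H\le2^J\le K/(C_0\bar\kappa)$, then $\mathcal S(R,2^J,\varepsilon+4\rho)$ holds.*

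*(b) If $K\ge C_0\bar\kappa\ell$, $2^J\ge T\log|A|$ and $Tr_{2^JT}\le1$, then $\mathcal S(R,\infty,\varepsilon+4\rho)$ holds.*

The idea is to build a list of proposal words that agree at most sites. Each past selects one proposal by rejection sampling, with weights that use only the few places where the proposals were drawn independently.

*Proof.* Constants $C,c>0$ depend only on $q$ and $r_0$, and $C_0$ is taken large compared with them. By monotonicity of $r$, in both cases

$$\ell\, r_{\rho T}^2\le\frac{\bar\kappa}{\rho K}\le\frac1{\rho C_0}. \tag{4}$$

**Step 1: a sampler $\Psi_h$ on an interval of length $T$.** Let $h\ge H$, and label the interval $\{1,\dots,T\}$. Divide it into *cells*. Each of the first $\rho T$ sites is a *short* cell. The remainder is cut into *long* cells of length $\ell$. Put $\rho_b=1$ for a short cell $b$, and $\rho_b=\rho$ for a long one.

Take flags $\xi_b\sim\mathrm{Bernoulli}(\rho_b)$. On each long cell take a sampler $\Gamma_b$ given by $\mathcal S(\ell,H,\varepsilon)$. All these objects are independent, and we call the collection $\omega$.

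A *proposal* $X$ is generated cell by cell from the past $o$:

- If $\xi_b=1$, draw cell $b$ from $P^b_{oX_{<b}}$ using fresh randomness.
- If $\xi_b=0$, set it equal to $\Gamma_b(oX_{<b})$.

Then $X$ has law $P_o$ and is independent of $\xi$.

Let $X^1,X^2,\dots$ be proposals that are conditionally independent given $\omega$. The inputs to $\Gamma_b$ are independent of $\Gamma_b$ and $\xi_b$. Counting short cells, flagged long cells and unflagged cells separately gives

$$\mathbb E\operatorname{dis}\{X^k:k\le e^H\}\le(2\rho+\varepsilon)T. \tag{5}$$

For a past $z$ and a proposal $X$, define

$$L_i^z=\log\frac{p_i(X_i\mid zX_{<i})}{p_i(X_i\mid oX_{<i})},\qquad S^z_{b,t}=\sum_{i\in b,\ i\le t}L_i^z,\qquad W_t^z=\prod_b\Big(1+\frac{\xi_b}{\rho_b}\big(e^{S^z_{b,t}}-1\big)\Big).$$

Note that $|L_i^z|\le r_{i-1}$. Call $t$ an *alarm* for $z$ if one of the following holds:

- **(A1)** $t$ lies in a long cell $b$ and $|S^z_{b,t}|>\rho/8$.
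- **(A2)** $t$ is the last site of a cell and $W_t^z\notin[e^{-h/4},e^{h/4}]$.

Let $\tau$ be the first alarm, or $T$ if there is none, and put $W^z=W^z_\tau$.

By (4), $r_{\rho T}\le\rho/8$. So for every long cell $|S^z_{b,\tau}|\le\rho/4$, and its factor in $W^z$ lies in $[1/2,3/2]$. The factor of a short cell lies in $[e^{-r_0},e^{r_0}]$. Therefore

$$B^{-1}\le W^z\le B,\qquad\text{where } B=2e^{r_0+h/4}.$$

Moreover,

$$\mathbb E[W^z\mid\omega]=1. \tag{6}$$

To see this, condition on $\omega$ and on the cells before $b$. If $\xi_b=0$, the factor of $b$ equals one. If $\xi_b=1$, the cell is freshly drawn, so $e^{S^z_{b,t}}$ is a martingale, and the factor has mean one by optional stopping.

Take independent uniform variables $V_1,V_2,\dots$, shared by all pasts. The past $z$ selects the first proposal $X^k$ with $V_k\le W^z(X^k)/B$. Define $\Psi_h(z)$ by keeping this proposal up to its time $\tau$, and then continuing with the chain from the past $zX^k_{\le\tau}$.

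We check that $\Psi_h(z)\sim P_z$. By (6), the joint law of $\xi$ and the selected proposal has density $W^z$ with respect to $\mathrm{Law}(\xi)\otimes P_o$. Given $\xi$, the time $\tau$ is a stopping time. Hence, for $x$ in the common support of $P_o$ and $P_z$,

$$\mathbb P(\Psi_h(z)=x)=P_z(x)\;\mathbb E_\xi\prod_b e^{-S^z_{b,\tau}}\Big(1+\frac{\xi_b}{\rho_b}\big(e^{S^z_{b,\tau}}-1\big)\Big),$$

where the product is evaluated at $X=x$. For fixed $x$, the number $S^z_{b,\tau}$ depends only on the flags *before* $b$, because (A2) is tested only at ends of cells. So each factor has conditional mean one given those flags, and the expectation equals one.

**Step 2: alarms are rare.** Call a finite set $Z$ of pasts *$h$-thin* if each of the last $2^J$ consecutive blocks of length $T$ of $z$ takes at most $e^{2h}$ values as $z$ ranges over $Z$. In case (a), we also require $\log|Z|\le2^J$ and $h\le2^J$.

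We claim that, for $h$-thin $Z$ and a single proposal,

$$\mathbb P(\text{some }z\in Z\text{ has an alarm})\le5e^{-2h}. \tag{7}$$

We condition on $\xi$ throughout, so that $X\sim P_o$.

Suppose that $z,z'$ share their last $m\ge0$ symbols, and let $\Delta_i=L_i^z-L_i^{z'}$. Then

$$|\Delta_i|\le r_{m+i-1},\qquad\big|\mathbb E[\Delta_i\mid X_{<i}]\big|\le C\,r_{i-1}r_{m+i-1}. \tag{8}$$

The second bound holds because $e^{L_i^z}$ and $e^{L_i^{z'}}$ both have conditional mean one, while $u\mapsto e^u-u$ is $Cr_{i-1}$-Lipschitz on $[-r_{i-1},r_{i-1}]$. Taking $z'=o$ and $m=0$ gives the corresponding bounds for $L_i^z$ itself.

*Alarms of type (A1).* In case (b) there are none, since $\ell r_{\rho T}\le(\bar\kappa\ell/(\rho K))^{1/2}\le\rho/8$.

In case (a), (4) and (8) bound the drift within a long cell by $\rho/16$. The maximal Azuma–Hoeffding inequality and a union bound show that an alarm of type (A1) has probability at most

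$$2K|Z|e^{-cK/\bar\kappa}\le e^{-2^{J+1}}\le e^{-2h}. \tag{9}$$

Here we used $\log K\le H\le2^J$ and $K/\bar\kappa\ge C_02^J$.

*An increment bound.* For a short cell let $f_b(u)=u$. For long cells fix a function $f_b$ on $\mathbb R$ with $|f_b'|,|f_b''|\le C$ that equals $\log(1+(e^u-1)/\rho)$ on $[-\rho/4,\rho/4]$. Write $S_b^z=S^z_{b,T}$. For $t$ the last site of a cell, put

$$F_t^z=\sum_{b\subset[1,t]}\xi_bf_b(S_b^z).$$

Then $F^o_t=0$. If $z$ has no alarm of type (A1), then $F_t^z=\log W_t^z$.

For $z,z'$ as in (8), put $\beta^2=\sum_{i=1}^Tr_{m+i-1}^2$. We show that, for $u\ge\bar\kappa$,

$$\mathbb P\Big(\max_t|F_t^z-F_t^{z'}|>C\beta\sqrt u\Big)\le2e^{-u}. \tag{10}$$

Let $\alpha_b^2=\sum_{i\in b}r_{i-1}^2$ and $\beta_b^2=\sum_{i\in b}r_{m+i-1}^2$. By (4), $\alpha_b\le C$. Condition on the cells before $b$. By (8) and Azuma–Hoeffding:

- The variables $S_b^z$ and $S_b^{z'}$ have sub-Gaussian norm at most $C\alpha_b$.
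- Their difference $D=S_b^z-S_b^{z'}$ has sub-Gaussian norm at most $C\beta_b$, and $|\mathbb ED|\le C\alpha_b\beta_b$.

The variable $\Theta_b=f_b(S_b^z)-f_b(S_b^{z'})$ satisfies

$$|\Theta_b|\le C|D|,\qquad|\Theta_b-f_b'(0)D|\le C\big(|S_b^z|+|S_b^{z'}|\big)|D|.$$

So its conditional mean $m_b$ satisfies $|m_b|\le C\alpha_b\beta_b$, and conditionally $\mathbb Ee^{\lambda(\Theta_b-m_b)}\le e^{C\lambda^2\beta_b^2}$ for all real $\lambda$. By Cauchy–Schwarz, $\sum_b|m_b|\le C\beta\sqrt{\bar\kappa}$. The maximal inequality for the associated exponential supermartingales now gives (10).

*Chaining.* For $z\in Z$ and $0\le j\le J$, let $z^{(j)}$ be the truncation of $z$ at depth $2^jT$. Put $z^{(-1)}=o$ and $z^{(J+1)}=z$.

By thinness, the pair $(z^{(j-1)},z^{(j)})$ takes at most $\exp(2^{j+1}h)$ values for $0\le j\le J$. In case (a) this also holds for $j=J+1$. For this pair, $\beta^2\le\bar\kappa$ if $j=0$, and $\beta^2\le Tr^2_{2^{j-1}T}$ if $j\ge1$.

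Apply (10) to all these pairs with $u=2^{j+2}h$. The total exceptional probability is at most $\sum_{j\ge0}2e^{-2^{j+1}h}\le4e^{-2h}$. In case (b), bound the last link deterministically:

$$|F_t^z-F_t^{z^{(J)}}|\le CTr_{2^JT}\le C.$$

Outside the exceptional event, for all $z\in Z$ and all $t$,

$$|F_t^z|\le C+C\sqrt h\Big(\sqrt{\bar\kappa}+\sum_{j=0}^J\sqrt{2^jT}\,r_{2^jT}\Big)\le C+C\sqrt h\big(\sqrt{\bar\kappa}+\sqrt{2J\Sigma}\big)\le\frac h4.$$

The last inequality uses (3). Together with (9), this proves (7).

Let $M=\lfloor e^h\rfloor$. With probability at least $1-e^{-M/B^2}\ge1-e^{-h}$, some $k\le M$ has $V_k\le B^{-2}$. In that case every past selects one of the first $M$ proposals. Applying (7) to each of these proposals, we obtain for $h$-thin $Z$

$$\mathbb P\big(\Psi_h(Z)\subset\{X^k:k\le e^h\}\big)\ge1-6e^{-h}. \tag{11}$$

**Step 3: concatenation.** Divide an interval of length $R$ into stages $s=0,\dots,qJ-1$. Each stage consists of $2^J$ periods of length $T$. Put $h_s=\max(2^{J-s},H)$. In each period of stage $s$, apply an independent sampler $\Psi_{h_s}$ to the past generated so far. This defines a sampler on the whole interval.

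Fix a finite set $Z$ of initial pasts, with $\log|Z|\le2^J$ in case (a). Each period of stage $0$ has at most $\min(|Z|,|A|^T)\le e^{h_0}$ different outputs.

Say that a period of stage $s\ge1$ *succeeds* if all its outputs are among its first $\lfloor e^{h_s}\rfloor$ proposals. If no earlier period has failed, the set of pasts entering this period is $h_s$-thin, because $h_{s-1}\le2h_s$. That set is independent of the period's sampler. By (11) and (3), some period fails with probability at most $6qJ2^Je^{-H}\le\rho$.

The stages $s<J$ contain $\rho R$ sites. In all other stages $h_s=H$, so in the absence of failures the disagreements are among those counted in (5). The expected number of disagreements is therefore at most $(\rho+\rho+2\rho+\varepsilon)R$. ∎

## 5. Coupling all pasts

**Proposition 6.** *For every class and every $\varepsilon>0$, there is $R\ge2$ such that $\mathcal S(R,\infty,\varepsilon)$ holds.*

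*Proof.* Fix an integer $q\ge\max(2,9/\varepsilon)$ and put $\rho=1/q$. Write $L=\log n$, and let $n\to\infty$ along a sequence on which $\kappa(n)=o(L)$. By monotonicity, for every integer $m\ge1$,

$$\sum_{j\ge0:\ 2^jm\le n}2^jm\,r^2_{2^jm}\le2\kappa(n). \tag{12}$$

*Starting point.* Let $\ell$ be any power of two in $[n^{1/40},n^{1/20}]$. On an interval of length $\ell$, draw a word from $P_o$, and couple every $P_z$ optimally to this one word. By Lemma 4, the resulting sampler satisfies

$$\mathbb E\operatorname{dis}(\Psi(Z))\le|Z|\,\ell^{1/2+o(1)}.$$

Hence $\mathcal S(\ell,\frac14\log\ell,\rho)$ holds for large $n$.

*First amplification.* Take $H=\frac14\log\ell\ge L/160$, $J=\lceil3\log_2L\rceil$ and $K=q\lceil L^5\rceil$.

The quantity $\Sigma$ is a sum of $J+1$ consecutive terms of (12) with $m=K$, and the number of choices of $\ell$ is of order $L$. By averaging, some choice gives $\Sigma=o(J)$. For this choice the right side of (3) is $o(L)$. Also $H\le2^J\le K/(C_0\bar\kappa)$ for large $n$. Lemma 5(a) gives

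$$\mathcal S(\ell',L^3,5\rho),\qquad\text{where }\ \ell'=qJ2^JK\ell\in[n^{1/40},n^{1/15}].$$

*Second amplification.* Apply Lemma 5 again, now with $\ell'$ in place of $\ell$ and with $H=L^3$. Take $K=q(\ell')^2$, so that $T=q(\ell')^3$, and choose $J$ with $T^2\le2^J<2T^2$.

For large $n$ we have $2^JT\le n$. So $\Sigma\le2\kappa(n)$ by (12), and the right side of (3) is $O(L^2)$. Moreover $Tr_{2^JT}\le(\kappa(n)/T)^{1/2}\to0$. The other two conditions of Lemma 5(b) clearly hold for large $n$. We obtain $\mathcal S(R,\infty,9\rho)$. ∎

## 6. Freezing most sites

**Lemma 7.** *Let a class $(\delta,r)$ and $\varepsilon\in(0,1)$ be given. There are $R\ge2$ and a larger class $(\delta',r')$, with $r'$ satisfying $(*)$, such that the following holds.*

*Let $|I|=R$, and let $(p_i)_{i\in I}$ be kernels of class $(\delta,r)$. Then there is a random family $(p'_i)_{i\in I}$ of class $(\delta',r')$, taking finitely many values, such that:*

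1. *$\mathbb E\,P'^{\,I}_z=P_z^I$ for every past $z$;*
2. *frozen sites remain frozen, at the same symbols;*
3. *the expected number of free sites of $p'$ is at most $4\varepsilon R$.*

*Proof.* Take $R$ from Proposition 6. Let $F\subset I$ be the set of free sites. We may assume that $F\neq\emptyset$. Regard $P_z=P_z^I$ as a law on $A^F$, so that $P_z(x)\ge\delta^R$ for all $x$.

A *mask* is an element $y\in(A\cup\{*\})^F$. Let $[y]\subset A^F$ be the set of words that agree with $y$ away from its stars, and let $\star$ be the mask consisting only of stars. Call a law $\pi$ on masks *feasible* if, for every $z$, it has a coupling with $P_z$ supported on $E=\{(x,y):x\in[y]\}$.

*A feasible law with few stars.* Choose $m$ with $e^{-Rr_m}\ge1-\varepsilon$, and let $Z$ be the finite set of all truncations at depth $m$. With the sampler of Proposition 6, let $Y$ record the common symbol of $\Psi(Z)$ where there is one, and a star elsewhere.

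If $\bar z$ is the truncation of $z$, then $P_z\ge(1-\varepsilon)P_{\bar z}$. So the law that uses $Y$ with probability $1-\varepsilon$, and $\star$ otherwise, is feasible.

Moving mass to $\star$ preserves feasibility. Move there every atom of mass less than $\eta=\varepsilon(|A|+1)^{-R}$. We obtain a feasible law $\pi_0$ with at most $3\varepsilon R$ stars on average. All its nonzero masses, including that of $\star$, are at least $\eta$.

*Couplings that are Lipschitz in $P_z$.* The map sending a law on $E$ to its pair of marginals is linear, and its image is a convex polytope. Triangulate this polytope, choose a preimage of each vertex, and extend affinely on each simplex. This gives a continuous, piecewise affine right inverse, which is therefore Lipschitz.

Thus there are couplings $Q_z$ of $P_z$ and $\pi_0$, supported on $E$, with

$$\|Q_z-Q_{z'}\|_\infty\le C(R,|A|)\,\|P_z-P_{z'}\|_\infty .$$

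*Positivity.* Let $u(x,y)=\pi_0(y)\mathbf 1_{x\in[y]}/|[y]|$, and let $\bar u$ be its first marginal. With $\theta=\varepsilon\delta^R$, set

$$Q'_z(x,y)=(1-\varepsilon)Q_z(x,y)+\theta u(x,y)+\mathbf 1_{y=\star}\big(\varepsilon P_z(x)-\theta\bar u(x)\big).$$

All three terms are nonnegative, and the first marginal of $Q'_z$ is $P_z$. Its second marginal is

$$\pi(y)=(1-\varepsilon+\theta)\pi_0(y)+(\varepsilon-\theta)\mathbf 1_{y=\star}.$$

This does not depend on $z$, and it has at most $4\varepsilon R$ stars on average. Whenever $\pi(y)>0$ and $x\in[y]$, we have $Q'_z(x,y)\ge\delta_1:=\theta\eta|A|^{-R}$.

*The new kernels.* Draw $y\sim\pi$. Keep the old frozen sites, and freeze each $i\in F$ with $y_i\ne*$ at the symbol $y_i$.

If $y_i=*$, write the past seen from $i$ as $zx$, where $x$ is the part inside $I$. Let $p_i'(a\mid zx)$ be the conditional probability, under $Q'_z(\cdot\mid y)$, that coordinate $i$ equals $a$, given that the earlier starred coordinates agree with $x$. Then $P'^{\,I}_z=Q'_z(\cdot\mid y)$, which proves statements 1–3.

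It remains to identify the class. At a starred site, $p_i'(a\mid zx)$ is a ratio of two numbers in $[\delta_1,1]$, each a sum of entries of $Q'_z$. In particular it is at least $\delta_1$.

If two pasts seen from $i$ share their last $k\ge R$ symbols, they have the form $zx$ and $z'x$ with $\|P_z-P_{z'}\|_\infty\le Rr_{k-R}$. The corresponding log-ratio is then at most $C'r_{k-R}$, where $C'\ge1$ depends only on $R,|A|,\delta,\varepsilon$.

Take $\delta'=\min(\delta,\delta_1)$ and

$$r'_k=\max\big(\log(1/\delta'),\,C'r_0\big)\quad(k<R),\qquad r'_k=C'r_{k-R}\quad(k\ge R).$$

Then $r'\ge r$ and $\sum_{k<n}(r'_k)^2\le\text{const}+(C')^2\kappa(n)$. So $r'$ satisfies $(*)$. ∎

## 7. Proof of Theorem 1

**Construction.** We define random arrays $p^{(k)}$, each belonging to a deterministic class, starting from $p_i^{(0)}=g$. Inductively, $p_i^{(k)}$ will take finitely many values. It will be a shift-equivariant function of $U_{i-n_k},\dots,U_{i+n_k}$, for a deterministic $n_k$.

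Split each $U_i$ into countably many independent uniform variables, two for each level $k\ge1$. At level $k$, apply Lemma 7 to the class of $p^{(k-1)}$ with $4\varepsilon=2^{-k}$, obtaining a length $R_k$. Fix a random family as in that lemma for each of the finitely many possible $R_k$-tuples of kernels.

Use the first level-$k$ variable at each site $i$ to produce a marker $\zeta_i^k\sim\mathrm{Bernoulli}(1/R_k)$. Call $[s,s+R_k)$ a *level-$k$ block* if $\zeta^k$ reads $10\cdots0$ on it. These blocks are disjoint and independent of $p^{(k-1)}$. They cover a given site with probability

$$\gamma_k=(1-1/R_k)^{R_k-1}\ge1/e.$$

On each block, use the second level-$k$ variable at its first site to replace the kernels as in Lemma 7. Leave all other kernels unchanged. This defines $p^{(k)}$, with $n_k=n_{k-1}+2R_k$.

Let $u_k$ be the probability that site $0$ is free in $p^{(k)}$. Summing over the $R_k$ possible blocks containing $0$, and using stationarity and Lemma 7, gives

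$$u_k\le(1-\gamma_k)u_{k-1}+\gamma_k2^{-k}.$$

Hence $u_k\to0$. Almost surely, every site $i$ is eventually frozen at a symbol $X_i$, which never changes afterwards. If $k$ is the first level at which $0$ is frozen, then $N=n_k$ is a stopping time that determines $X_0$. So $X$ is a finitary coding of $U$.

**The law of $X$.** Let $\nu$ be any law compatible with $g$, stationary or not. Fix a finite window $\Lambda$, a word $w\in A^\Lambda$ and a level $k$. Let $\mathcal M$ be the σ-field generated by all markers of levels at most $k$.

Almost surely, there are arbitrarily large positive and negative sites $t$ with $\zeta_t^1=\dots=\zeta_t^k=1$. No block of level at most $k$ contains both $t-1$ and such a $t$. We can therefore choose an $\mathcal M$-measurable finite interval $I\supset\Lambda$ that cuts none of these blocks.

Let $P_z^{(j),I}$ be the law on $I$ defined by $p^{(j)}$. For fixed $z$ and $x$, the number $P_z^{(j),I}(x)$ is a product over the level-$j$ blocks in $I$ and the remaining sites. Given $\mathcal M$ and the earlier levels, the block factors are independent, and their means are given by statement 1 of Lemma 7. Averaging over the levels $k,k-1,\dots,1$ in turn yields, for every $z$,

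$$\mathbb E\big[P_z^{(k),I}\mid\mathcal M\big]=P_z^{(0),I}.$$

If all of $\Lambda$ is frozen in $p^{(k)}$, then $P_z^{(k),I}(x_\Lambda=w)=\mathbf 1\{X_\Lambda=w\}$. Thus, for every $z$,

$$\big|P_z^{(0),I}(x_\Lambda=w)-\mathbb P(X_\Lambda=w\mid\mathcal M)\big|\le\mathbb P(\Lambda\text{ contains a free site of }p^{(k)}\mid\mathcal M).$$

Integrate $z$ against the $\nu$-law of the past of $I$, and then average over the markers. This gives

$$|\nu(x_\Lambda=w)-\mathbb P(X_\Lambda=w)|\le|\Lambda|\,u_k .$$

Letting $k\to\infty$ shows that every compatible law equals the law of $X$. Since a compatible law exists, the theorem follows. ∎

## 8. Proof of Theorem 3

We construct a kernel for which any step-by-step coupling keeps producing disagreements. Testing (1) on two copies with independent remote pasts is a standard device from the theory of filtrations, in the tradition of Vershik and Tsirelson.

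Choose an integer $d\ge2$ with $\lambda:=d^{-\alpha}\le1/3$. Define

$$\varphi_j(x)=\Big(\sum_{d^j\le t<d^{j+1}}x_{-t}\,x_{-2t}\Big)\bmod2,\qquad g(1\mid x)=\frac14+\frac13\sum_{j\ge0}\lambda^j\varphi_j(x).$$

Then $1/4\le g\le3/4$. Since $\varphi_j$ depends only on the last $2d^{j+1}$ symbols, $r_k=O(k^{-\alpha})$.

Suppose that (1) holds. Let $U'$ equal $U$ at positive times, and be an independent copy at all other times. Let $X'$ be the process coded by $U'$, and put $\mathcal F_n=\sigma(U_i,U_i':i\le n)$. Approximating $\phi$ by functions of finitely many coordinates shows that

$$\mathbb P(X_n\ne X'_n)\to0\qquad(n\to\infty). \tag{13}$$

Both processes have transition kernel $g$ relative to the filtration $(\mathcal F_n)$. Therefore

$$\mathbb P(X_n\ne X_n'\mid\mathcal F_{n-1})\ge D_n:=|g(1\mid X_{<n})-g(1\mid X'_{<n})|. \tag{14}$$

Let $E_{s,m}$ be the event that the processes differ at time $s$ and agree at times $s+1,\dots,s+m$. We claim that, uniformly in $s$,

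$$\mathbb P(E_{s,m})\le Ce^{-cm^{1-\alpha}}\,\mathbb P(X_s\ne X'_s). \tag{15}$$

To prove this, relabel time so that $s=0$. For $d^j\le u<d^{j+1}$, put

$$G_u=\Big(X_u+\sum_{u<t<d^{j+1}}\big(X_{2u-t}X_{2u-2t}+X'_{2u-t}X'_{2u-2t}\big)\Big)\bmod2 .$$

The sum over $t$ is $\mathcal F_{u-1}$-measurable. So $G_u$ is $\mathcal F_u$-measurable and $\mathbb P(G_u=1\mid\mathcal F_{u-1})\ge1/4$. By Azuma–Hoeffding, given $\mathcal F_0$, at least $n/8$ of $G_1,\dots,G_n$ equal one, except with probability at most $e^{-n/32}$.

On $E_{0,2u-1}$, compare the two pasts seen from time $2u$. The terms with $t<u$ agree, so the values of $\varphi_{j'}$ agree for all $j'<j$. The two terms with $t=u$ differ by $X_u$ modulo 2. So the values of $\varphi_j$ differ exactly when $G_u=1$. In that case

$$D_{2u}\ge\frac13\Big(\lambda^j-\sum_{j'>j}\lambda^{j'}\Big)\ge\frac{u^{-\alpha}}6 .$$

By (14), the process $\mathbf 1_{E_{0,m}}\exp(D_1+\dots+D_m)$ is a supermartingale. Consequently

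$$\mathbb P(E_{0,2n}\mid\mathcal F_0)\le\big(e^{-n/32}+e^{-n^{1-\alpha}/48}\big)\mathbf 1\{X_0\ne X'_0\},$$

which proves (15).

Return to the original time labels. At each time $n\le0$, the two new symbols are conditionally independent given $\mathcal F_{n-1}$, and they differ with conditional probability at least $1/4$. So almost surely there is a disagreement at some time $\le0$. For $n\ge0$, decomposing according to the last disagreement up to time $n$ gives

$$1=\sum_{m\ge0}\mathbb P(E_{n-m,m})\le C\sum_{m\ge0}e^{-cm^{1-\alpha}}\,\mathbb P(X_{n-m}\ne X'_{n-m}).$$

By (13) and dominated convergence, the right side tends to $0$ as $n\to\infty$. This is a contradiction. ∎
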